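\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\bo}{\bar{\otimes}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\WX}{\mathrm{WX}}
\newcommand{\Braid}{\operatorname{Braid}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}
\newcommand{\Sec}[1]{\par\vskip20pt\refstepcounter{section}%
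  \centerline{\bf \S\ \thesection\ \ #1}\nopagebreak\vskip15pt}
\newcommand{\Sub}[2]{\par\bigskip\noindent{\bf - #1 - #2}\par\nopagebreak\bigskip}
\begin{document}

\title{Braidings of quasitriangular Lie bialgebras\\ and factorizations of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enriquez, Gavarini and Halbout proved that the formal Poisson group $G^*$ dual to a
quasitriangular Lie bialgebra has exactly one braiding, that of Weinstein and Xu. We give a
short proof. A braiding is the rule for commuting two copies of $G^*$ inside a larger formal
group. The $r$-matrix prescribes the Lie algebra of that group, which gives unicity. This Lie
algebra is part of an explicit Manin triple, which gives existence, the Poisson property and
the Weinstein-Xu formula.
\end{abstract}

\Sec{Outline of results}

\Sub{a}{Notation}

Throughout, $\KM$ is a field of characteristic zero and $(\g,r)$ is a quasitriangular Lie
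bialgebra of finite dimension over $\KM$. Thus $r=\sum_k a_k\otimes b_k$ satisfies
$$[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]+[r^{1,3},r^{2,3}]=0,$$
and the Lie bracket of $\g^*$ is given by
\begin{equation}\label{dual}
\langle[\eta,\xi],x\rangle=\langle\xi\otimes\eta,[r,x\otimes1+1\otimes x]\rangle .
\end{equation}
(The sign in (\ref{dual}) is the one imposed by the quadratic terms of axioms ($\beta$) and
($\delta$) below.) Put
$$r_+\xi=\sum_k\langle\xi,a_k\rangle b_k,\qquad r_-\xi=-\sum_k\langle\xi,b_k\rangle a_k .$$
Contracting the first two, or the last two, factors of the Yang-Baxter equation with
$\xi\otimes\eta$ shows that $r_\pm:\g^*\to\g$ are Lie algebra morphisms.

The double $\dd=\g\oplus\g^*$ contains $\g$ and $\g^*$ as subalgebras. They are isotropic for
the invariant symmetric form $\langle-,-\rangle$ which extends the duality pairing. We write
$G$, $G^*$, $D$ for the formal groups of $\g$, $\g^*$, $\dd$, and $R_\pm:G^*\to G$ for the
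morphisms with differentials $r_\pm$. The functions on $G^*$ form a Poisson Hopf algebra
$(\OC,\Delta,\epsilon)$, with maximal ideal $\m$ and $\m/\m^2=\g$. The completed tensor product
is denoted by $\bo$.

Identities between formal maps are written on points with values in local Artinian
$\KM$-algebras. Expansions on $G^*$ use exponential coordinates, and $O(n)$ stands for terms of
total degree at least $n$.

\Sub{b}{$\Braid(\g)$}

\begin{definition}[\cite{EGH}]\label{def:braid}
$\Braid(\g)$ is the set of Poisson algebra automorphisms $\RC$ of $\OC\bo\OC$ with the following
properties.
\begin{description}
\item[($\alpha$)] $(\epsilon\otimes\Id)\circ\RC=\epsilon\otimes\Id$ and
$(\Id\otimes\epsilon)\circ\RC=\Id\otimes\epsilon$.
\item[($\beta$)] $\RC\circ\Delta=\Delta^{\rm op}$.
\item[($\gamma$)] $(\Delta\otimes\Id)\circ\RC=\RC^{1,3}\circ\RC^{2,3}\circ(\Delta\otimes\Id)$ and
\newline
$(\Id\otimes\Delta)\circ\RC=\RC^{1,3}\circ\RC^{1,2}\circ(\Id\otimes\Delta)$.
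\item[($\delta$)] If $f$ has linear part $(x,y)\in\g\oplus\g$, then
$$\RC(f)=f+[r,x\otimes1+1\otimes y]+O(3),$$
where $\g\otimes\g$ is viewed as the space of bilinear functions on $\g^*\times\g^*$.
\end{description}
\end{definition}

The left and right dressing actions of $g\in G$ on $G^*$ are defined by the relations
$gu\in\lambda_g(u)\,G$ and $vg\in G\,\kappa_g(v)$ in $D$. The Weinstein-Xu map \cite{WX} is
$$\sigma_\WX(u,v)=\big(\lambda_{R_-(v)}(u),\,\kappa_{R_+(u)}(v)\big),$$
and we set $\RC_\WX(f)=f\circ\sigma_\WX$.

\Sub{c}{Unicity of braidings}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 0.3]{EGH}}]\label{main}
$\Braid(\g)=\{\RC_\WX\}$.
\end{theorem}

\noindent
Both inclusions will be proved; no property of $\RC_\WX$ is taken from the literature. The
theorem implies that the braiding attached in \cite{GH} to a quantization of $(\g,r)$ is always
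$\RC_\WX$ (Corollary \ref{cor:quant}).

\Sub{d}{Standard facts}

Besides the formal inverse function theorem, the proof of Theorem \ref{main} uses two textbook
facts. They already serve to define $R_\pm$ and the Poisson structure of $G^*$.

\begin{description}
\item[(F1)] (\cite[Part II, Chapter V]{Se}.) Taking the Lie algebra is an equivalence from
finite dimensional formal groups over $\KM$ to finite dimensional Lie algebras. In any
coordinates centered at the unit, the group law satisfies $ab-ba=[a,b]+O(3)$.
\item[(F2)] (\cite[\S 3]{Dr}.) Let $(\pf,\kf,\lf)$ be a Manin triple: $\pf$ is a finite
dimensional Lie algebra with a nondegenerate invariant symmetric form, and $\kf$, $\lf$ are
complementary isotropic subalgebras. The formal group of $\lf$ has a unique Poisson structure
which makes the product a Poisson map and whose linear part is the bracket of $\lf^*=\kf$. A
morphism between two such groups is Poisson when the transpose of its differential is a Lie
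algebra morphism.
\end{description}

\Sub{e}{Relation to earlier work}

The braidings of \cite{GH} and \cite{WX} were compared for $\mathfrak{sl}_2$ in \cite{GH2}, and
Theorem \ref{main} settled the general case. In \cite{EGH}, unicity is proved by induction along
the adic filtration, using the derivation which the difference of two braidings induces on the
associated graded Hopf algebra. For existence, the Poisson property and
($\alpha$)--($\gamma$) are quoted from \cite{WX}, where they come from a Lagrangian submanifold
in the square of a symplectic groupoid. The construction of \cite{GH} requires instead the
Etingof-Kazhdan quantization. Here one auxiliary group replaces the induction, the groupoid and
the quantization.

The ingredients have known sources. The first half of Lemma \ref{dictionary} is the classical
correspondence between matched pairs and factorized groups; its link with braidings, including
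that of Weinstein and Xu, is developed in \cite{LYZ} and \cite{Ta}. The passage from matched
pairs of Lie algebras to groups goes back to \cite{LW} and \cite{Ma}. The Lie bialgebra $\lf$ of
Section \ref{sec:exist} is, up to conventions, dual to the twisted square of $\g$
(\cite{RS}, \cite{LM}); a related Lagrangian subalgebra of three copies of $\dd$ is used in
\cite{Al}. Refactorization in a Poisson group appears as a source of Poisson Yang-Baxter maps in
\cite{RV}. Our contribution is to deduce Theorem \ref{main} from these ideas.

\Sub{f}{Plan of the paper}

\noindent Sections \ref{sec:unique} (unicity) and \ref{sec:exist} (existence) contain the whole
proof of Theorem \ref{main}.

\smallskip
\noindent Section \ref{sec:quant} applies it to quantizations.

\smallskip
\noindent Section \ref{sec:lifts} is an appendix, which shortens the proof of the companion
theorem of \cite{EGH} on lifts of $r$. We do not treat the universal version of that theorem.

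\Sec{Braidings and factorizations}\label{sec:unique}

\Sub{a}{The group attached to a braiding}

An algebra automorphism of $\OC\bo\OC$ has the form $f\mapsto f\circ\sigma$, for a formal map
$\sigma$ from $G^*\times G^*$ to itself. Write $\sigma(u,v)=(v\lact u,\,v\ract u)$. Since
pullback reverses the order of composition, the axioms become:
\begin{description}
\item[($\alpha$)] $\sigma(1,v)=(1,v)$ and $\sigma(u,1)=(u,1)$;
\item[($\beta$)] $(v\lact u)(v\ract u)=vu$;
\item[($\gamma$)]
$\sigma(u_1u_2,v)=\big((v\lact u_1)((v\ract u_1)\lact u_2),\ (v\ract u_1)\ract u_2\big)$,
\newline
$\sigma(u,v_1v_2)=\big(v_1\lact(v_2\lact u),\ (v_1\ract(v_2\lact u))(v_2\ract u)\big)$;
\item[($\delta$)] $\sigma(\xi,\eta)=(\xi,\eta)+Q(\xi,\eta)+O(3)$, where
$Q(\xi,\eta)\in\g^*\oplus\g^*$ is given by
$$\langle Q(\xi,\eta),(x,y)\rangle=\langle\xi\otimes\eta,[r,x\otimes1+1\otimes y]\rangle .$$
\end{description}

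By a \emph{factorization} we mean a formal group $L$ with two morphisms $I,J:G^*\to L$, such
that $(u,v)\mapsto I(u)J(v)$ is an isomorphism of formal manifolds $G^*\times G^*\to L$. Its
\emph{commutation map} $\sigma$ is defined by
\begin{equation}\label{comm}
J(v)\,I(u)=I(v\lact u)\,J(v\ract u).
\end{equation}
We write $i,j$ for the differentials of $I,J$, and identify the vector space $\g^*\oplus\g^*$
with the Lie algebra of $L$ by $(\xi,\eta)\mapsto i\xi+j\eta$.

\begin{lemma}\label{dictionary}
A formal map $\sigma$ satisfies ($\alpha$) and ($\gamma$) if and only if it is the commutation
map of a factorization. It then satisfies ($\delta$) if and only if
\begin{equation}\label{cross}
[j\eta,i\xi]=Q(\xi,\eta)\qquad\text{for all }\xi,\eta\in\g^*.
\end{equation}
\end{lemma}

\begin{proof}
For a commutation map, ($\alpha$) is clear. Applying (\ref{comm}) twice to $J(v)I(u_1)I(u_2)$,
and twice to $J(v_1)J(v_2)I(u)$, gives ($\gamma$).

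Conversely, assume ($\alpha$) and ($\gamma$), and give $L=G^*\times G^*$ the product
$$(u_1,v_1)(u_2,v_2)=\big(u_1(v_1\lact u_2),\,(v_1\ract u_2)v_2\big).$$
Put $(a,b)=\sigma(u_2,v_1)$, $(c,d)=\sigma(u_3,v_2)$ and $(e,f)=\sigma(c,b)$. By ($\gamma$),
$\sigma(u_2c,v_1)=(ae,f)$ and $\sigma(u_3,bv_2)=(e,fd)$. Hence both bracketings of
$(u_1,v_1)(u_2,v_2)(u_3,v_3)$ equal $(u_1ae,fdv_3)$. By ($\alpha$), $(1,1)$ is a unit, so $L$ is
a formal group (inverses exist automatically). Again by ($\alpha$), $I(u)=(u,1)$ and
$J(v)=(1,v)$ are morphisms and $I(u)J(v)=(u,v)$, while $J(v)I(u)=\sigma(u,v)$.

Finally, in any factorization use $(u,v)\mapsto I(u)J(v)$ as coordinates. The commutator formula
of (F1) then reads $\sigma(\xi,\eta)-(\xi,\eta)=[j\eta,i\xi]+O(3)$.
\end{proof}

\Sub{b}{Unicity}

\begin{proposition}\label{unique}
At most one formal map satisfies ($\alpha$), ($\gamma$) and ($\delta$).
\end{proposition}

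\begin{proof}
Two such maps $\sigma$, $\sigma'$ come from factorizations $(L,I,J)$, $(L',I',J')$. The linear
map $i\xi+j\eta\mapsto i'\xi+j'\eta$ preserves brackets inside each copy of $\g^*$, and by
(\ref{cross}) it preserves brackets between the two copies. By (F1) it integrates to a morphism
$\varphi:L\to L'$ with $\varphi\circ I=I'$ and $\varphi\circ J=J'$. Applying $\varphi$ to
(\ref{comm}) shows that $\sigma$ is the commutation map of $L'$. So $\sigma=\sigma'$.
\end{proof}

\begin{remark}
One can avoid (F1) here by using the leading term, as \cite{EGH} does, and restricting it to a
diagonal. If $m$ is the product of $G^*$, then ($\gamma$) gives
$$\sigma\circ(m\times m)=(m\times m)\circ\sigma^{2,3}\circ\sigma^{2,4}\circ\sigma^{1,3}\circ\sigma^{1,4},$$
and likewise for $\sigma'$. Suppose that $\sigma'-\sigma$ has lowest term $P\neq0$, of degree
$k$; by ($\delta$), $k\geq3$. The linear part of $\sigma$ and $\sigma'$ is the identity, and that
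of $m$ is the addition. Subtracting the two identities therefore gives
$P(\xi_1+\xi_2,\eta_1+\eta_2)=\sum_{s,t=1}^2P(\xi_s,\eta_t)$. For $\xi_1=\xi_2$ and
$\eta_1=\eta_2$ this says $2^kP=4P$, a contradiction.
\end{remark}

\Sec{The Weinstein-Xu braiding}\label{sec:exist}

\Sub{a}{A Manin triple}

Give the Lie algebra $\dd\oplus\dd$ the sum of the forms of its two summands. Consider the Lie
algebra morphisms $i,j:\g^*\to\dd\oplus\dd$ defined by
$$i\xi=(\xi,r_+\xi),\qquad j\eta=(r_-\eta,\eta),$$
and put $\lf=i(\g^*)+j(\g^*)$.

\begin{lemma}\label{manin}
$(\dd\oplus\dd,\ \g\oplus\g,\ \lf)$ is a Manin triple, and $\lf$ is the direct sum of the
subspaces $i(\g^*)$ and $j(\g^*)$.
\end{lemma}

\begin{proof}
For $x,y\in\g$ we have
\begin{equation}\label{pairing}
\langle i\xi+j\eta,(x,y)\rangle=\langle\xi,x\rangle+\langle\eta,y\rangle .
\end{equation}
So the sum is direct, and $\lf$ is a complement of the isotropic subalgebra $\g\oplus\g$. The
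subalgebras $i(\g^*)$ and $j(\g^*)$ are isotropic, and
$\langle i\xi,j\eta\rangle=\langle\xi,r_-\eta\rangle+\langle r_+\xi,\eta\rangle=0$. Counting
dimensions, we get $\lf=\lf^\perp$.

To see that $\lf$ is a subalgebra, it is thus enough to show that $\langle[a,b],c\rangle=0$ for
$a,b,c\in i(\g^*)\cup j(\g^*)$. Two of these three elements lie in the same subalgebra. As the
expression is alternating, we may assume that they are $a$ and $b$. Then $[a,b]$ lies in $\lf$,
and so is orthogonal to $c$.
\end{proof}

\Sub{b}{Proof of Theorem \ref{main}}

Let $L\subset D\times D$ be the formal group of $\lf$. The morphisms $i,j$ integrate to
$$I(u)=(u,R_+(u)),\qquad J(v)=(R_-(v),v).$$
The maps $\mu(u,v)=I(u)J(v)$ and $\mu'(u,v)=J(v)I(u)$ from $G^*\times G^*$ to $L$ have invertible
differentials by Lemma \ref{manin}. So $(L,I,J)$ is a factorization, with invertible commutation
map $\sigma=\mu^{-1}\circ\mu'$. By Lemma \ref{dictionary}, $\sigma$ satisfies ($\alpha$) and
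($\gamma$).

\medskip\noindent\emph{The map $\sigma$ equals $\sigma_\WX$.}
The two components of (\ref{comm}) in $D\times D$ are
$$R_-(v)\,u=(v\lact u)\,R_-(v\ract u),\qquad v\,R_+(u)=R_+(v\lact u)\,(v\ract u).$$
They say that $v\lact u=\lambda_{R_-(v)}(u)$ and $v\ract u=\kappa_{R_+(u)}(v)$.

\medskip\noindent\emph{It is Poisson.}
By Lemma \ref{manin} and (F2), $L$ is a Poisson group. By (\ref{pairing}), the transposes of $i$
and $j$ are the two projections $\g\oplus\g\to\g$, so $I$ and $J$ are Poisson. Since the product
of $L$ is Poisson, so are $\mu$, $\mu'$ and $\sigma$.

\medskip\noindent\emph{It satisfies ($\delta$).}
By invariance of the form of $\dd$,
\begin{align*}
\langle[j\eta,i\xi],(x,y)\rangle
&=\langle[r_-\eta,\xi],x\rangle+\langle[\eta,r_+\xi],y\rangle\\
&=\langle\xi,[x,r_-\eta]\rangle+\langle\eta,[r_+\xi,y]\rangle
=\langle\xi\otimes\eta,[r,x\otimes1+1\otimes y]\rangle .
\end{align*}
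In view of (\ref{pairing}), this is (\ref{cross}).

\medskip\noindent\emph{It satisfies ($\beta$).}
Define $s:\lf\to\g^*$ by $s(i\xi+j\eta)=\xi+\eta$. Taking $y=x$ in the last computation and
using (\ref{dual}), we find $s[j\eta,i\xi]=[\eta,\xi]$. So $s$ is a Lie algebra morphism. It
integrates to $S:L\to G^*$, with $S\circ I=S\circ J=\Id$. Applying $S$ to (\ref{comm}) gives
($\beta$).

\medskip
Thus $\RC_\WX\in\Braid(\g)$, and by Proposition \ref{unique} there is no other element. \qed

\Sec{Braidings coming from quantizations}\label{sec:quant}

Let $(U_\hbar,R)$ be a quasitriangular quantized enveloping algebra which quantizes $(\g,r)$, so
that $R\equiv1+\hbar r$ modulo $\hbar^2$. Let $\OC_\hbar$ be Drinfeld's subalgebra, formed by the
$f\in U_\hbar$ such that $\hbar^n$ divides $(\Id-\epsilon)^{\otimes n}\Delta^{(n)}(f)$ for all
$n$. Let $\m_\hbar\subset\hbar U_\hbar$ be the kernel of its counit.

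Two results define the braiding attached to $(U_\hbar,R)$. First, by \cite[\S 7]{Dr} and
\cite{Ga}, $\OC_\hbar/\hbar\OC_\hbar$, with the bracket induced by $\hbar^{-1}[-,-]$, is the
Poisson Hopf algebra $\OC$. In this identification, the class of $f\in\m_\hbar$ in $\m/\m^2=\g$
is $\hbar^{-1}f$ modulo $\hbar U_\hbar$. Second, by \cite[Th\'eor\`eme 2.1]{GH}, conjugation by
$R$ restricts to an automorphism of $\OC_\hbar\bo\OC_\hbar$. Call $\RC_{\rm GH}$ its reduction
modulo $\hbar$.

\begin{corollary}[\cite{EGH}]\label{cor:quant}
$\RC_{\rm GH}=\RC_\WX$ for every quantization of $(\g,r)$.
\end{corollary}

\begin{proof}
The counit and coproduct identities of $R$ give ($\alpha$) and ($\gamma$). For ($\delta$), take
$f_1,f_2\in\m_\hbar$ with classes $x,y\in\g$, and put $f=f_1\otimes1+1\otimes f_2$. The element
$T=RfR^{-1}-f$ of $\OC_\hbar\bo\OC_\hbar$ is killed by $\epsilon\otimes\Id$ and by
$\Id\otimes\epsilon$, so it lies in $\m_\hbar\bo\m_\hbar$. Its image in $\OC\bo\OC$ is therefore
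$t+O(3)$ with $t\in\g\otimes\g$. By the above identification, applied in each factor, $t$ is the
reduction of $\hbar^{-2}T$ in $U(\g)^{\otimes2}$. Since $T=[R,f]R^{-1}$, we get
$t=[r,x\otimes1+1\otimes y]$. Proposition \ref{unique} and Theorem \ref{main} now apply.
\end{proof}

\noindent
This check of ($\delta$) does not need the theorem $\hbar\log R\in\OC_\hbar\bo\OC_\hbar$, through
which it is obtained in \cite{EGH}.

\Sec{Appendix: lifts of the classical $r$-matrix}\label{sec:lifts}

On any power of $G^*$ we have $\{O(k),O(l)\}=O(k+l-1)$. So the Campbell-Baker-Hausdorff series of
the Poisson bracket defines a group law $\star$ on the functions which are $O(2)$. If $g=O(n)$
with $n\geq2$, then
\begin{equation}\label{central}
(f+g)\star h\equiv f\star(h+g)\equiv f\star h+g\quad\text{modulo }O(n+1).
\end{equation}
We write $\rho^{12,3}=(\Delta\otimes\Id)(\rho)$, and so on. A \emph{lift} of $r$ is an element
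$\rho=r+O(3)$ of $\m\bo\m$ such that $\RC_\rho=\exp\{\rho,-\}$ satisfies ($\beta$) and the two
functions
$$A=\rho^{12,3}-\rho^{1,3}\star\rho^{2,3},\qquad B=\rho^{1,23}-\rho^{1,3}\star\rho^{1,2}$$
vanish.

\begin{theorem}[{\cite[Theorem 0.8]{EGH}}]
There is exactly one lift of $r$.
\end{theorem}

\noindent
We keep the successive approximations of \cite[\S 3]{EGH}. A degree count replaces the truncated
braidings and the Yang-Baxter identity for $\rho$ which are used there. We need the second
cohomology group of a symmetric coalgebra (see \cite[Chapter XVIII]{Ka}): over $\KM$, a
polynomial $a$ such that
\begin{equation}\label{cocycle}
a(\xi,\xi')+a(\xi+\xi',\xi'')=a(\xi',\xi'')+a(\xi,\xi'+\xi'')
\end{equation}
is the sum of an antisymmetric bilinear form and of a polynomial coboundary
$(\dif p)(\xi,\xi')=p(\xi+\xi')-p(\xi)-p(\xi')$. We write $\dif_\xi$, $\dif_\eta$ for $\dif$
acting on the variable $\xi$ or $\eta$.

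\begin{proof}
By (\ref{central}), adding to $\rho$ a series with lowest term $p(\xi,\eta)$, of degree
$n\geq3$, changes $A$ by $\dif_\xi p+O(n+1)$ and $B$ by $\dif_\eta p+O(n+1)$. If
$\dif_\xi p=\dif_\eta p=0$, then $p$ is bilinear, hence zero. This proves unicity.

For existence, start from $\rho=r$. Then $A$ and $B$ are $O(3)$, with cubic terms
$$\tfrac12\langle r_+[\xi,\xi']-[r_+\xi,r_+\xi'],\eta\rangle=0,\qquad
\tfrac12\langle\xi,[r_-\eta,r_-\eta']-r_-[\eta,\eta']\rangle=0 .$$
Suppose now that $A$ and $B$ are $O(n)$ with $n\geq4$, and call $a(\xi,\xi';\eta)$ and
$b(\xi;\eta,\eta')$ their terms of degree $n$. Expand each of $\rho^{123,4}$, $\rho^{1,234}$ and
$\rho^{12,34}$ in the two possible orders, using (\ref{central}) and
$\{\rho^{1,3},\rho^{2,4}\}=0$. The first two comparisons show that $a$ satisfies (\ref{cocycle})
in $\xi,\xi'$ and that $b$ does so in $\eta,\eta'$. The third gives
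\begin{equation}\label{mixed}
\dif_\eta a=\dif_\xi b .
\end{equation}

Write $a=\dif_\xi p+c$, where $p$ and $c$ are homogeneous of degree $n$, and $c$ is bilinear and
antisymmetric in $\xi,\xi'$. By (\ref{mixed}), $\dif_\eta c=\dif_\xi(b-\dif_\eta p)$ is also
symmetric in $\xi,\xi'$, so it vanishes. Hence $c$ is trilinear, and $c=0$ because $n\geq4$.
Replacing $\rho$ by $\rho-p$, we may assume that $a=0$.

Now (\ref{mixed}) says that $b$ is linear in $\xi$. It has degree $n-1\geq3$ in $\eta,\eta'$, so
$b=\dif_\eta q$ with $q$ homogeneous of degree $n$ and linear in $\xi$. For $\rho-q$, both $A$
and $B$ are $O(n+1)$. In the limit we obtain $\rho=r+O(3)$ with $A=B=0$.

Apply the Poisson morphism $\epsilon\otimes\epsilon\otimes\Id$ to $A=0$. For
$h=(\epsilon\otimes\Id)(\rho)$ this gives $h=h\star h=2h$, so $h=0$. Likewise
$(\Id\otimes\epsilon)(\rho)=0$. Thus $\rho\in\m\bo\m$, and $\RC_\rho$ satisfies ($\alpha$). It
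satisfies ($\gamma$) because $\Delta$ is Poisson and $A=B=0$, and ($\delta$) because
$\rho=r+O(3)$. By Proposition \ref{unique} and Theorem \ref{main}, $\RC_\rho=\RC_\WX$, so
($\beta$) holds as well.
\end{proof}

\end{document}
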